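\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Equitable coloring of cycles by randomized local algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrepancy of a $q$-coloring of an $n$-vertex graph is the largest deviation of the size of a color class from $n/q$. Nir and Peleg conjectured that a randomized $T$-round algorithm in the LOCAL model cannot properly $3$-color the cycle $C_n$, with probability $2/3$, with discrepancy below a constant multiple of $\sqrt{n/T}$. In this paper, we prove this conjecture, even when the identifiers are exactly $1,\ldots,n$. More generally, for every fixed $q\geq 3$, we show that the smallest discrepancy attainable with failure probability $\varepsilon$ has order $\sqrt{(n/T)\ln(1/\varepsilon)}$ whenever $K\log^*n\leq T\leq n/K$ and $e^{-n/(KT)}\leq\varepsilon\leq 1/3$, where $K$ is a constant. As an application, the randomized round complexity of properly coloring $C_n$ with discrepancy at most $g\geq 1$ is $\Theta(n/g^2+\log^*n)$.
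\end{abstract}

\section{Introduction}

A proper coloring of a graph with $q$ colors is \textit{equitable} if each color is used $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times, where $n$ is the number of vertices. To measure how far a coloring with classes $V_1,\ldots,V_q$ is from being equitable, we use its \textit{discrepancy}
\[
\max_{1\leq c\leq q}\big||V_c|-n/q\big|.
\]

Equitable colorings were named by Meyer \cite{Meyer}, who was motivated by a scheduling problem. Hajnal and Szemer\'edi \cite{HS} proved that an equitable $q$-coloring exists whenever $q$ exceeds the maximum degree. Kierstead, Kostochka, Mydlarz, and Szemer\'edi \cite{KKMS} showed how to find one in $O(qn^2)$ time.

Their algorithm has access to the whole graph. In the LOCAL model of Linial \cite{Linial}, each vertex must choose its color from what it sees nearby. Every vertex knows $n$ and holds a distinct \textit{identifier} and a private random \textit{string}. The strings are independent and identically distributed. In a \textit{$T$-round algorithm}, the color of a vertex is a measurable function of its radius-$T$ neighborhood, labeled with the identifiers and strings. We call such an algorithm \textit{$(g,\varepsilon)$-equitable} if, for every assignment of identifiers, it produces a proper coloring of discrepancy at most $g$ with probability at least $1-\varepsilon$.

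Without a constraint on the discrepancy, the complexity of coloring the cycle $C_n$ is known. The method of Cole and Vishkin \cite{CV} gives a proper $3$-coloring in $O(\log^*n)$ rounds. Linial \cite{Linial} proved that this is optimal for deterministic algorithms, and Naor \cite{Naor} extended his bound to randomized ones.

Recently, Nir and Peleg \cite{NP1,NP2} studied distributed colorings of small discrepancy. For cycles, they established a trade-off between rounds and discrepancy for deterministic algorithms, and gave a randomized algorithm that beats it \cite[Theorems 1.1 and 1.2]{NP2}. All lower bounds in \cite{NP2} are for deterministic algorithms. They posed the following conjecture \cite[Section 7]{NP2}, which says that their randomized algorithm is optimal up to logarithmic factors.

\begin{conjecture}[Nir and Peleg]\label{conj}
There is a constant $C_0>0$ such that, for $1\leq T\leq n/C_0$, every $(g,1/3)$-equitable $T$-round algorithm for $3$-coloring $C_n$ satisfies $g\geq\sqrt{n/T}/C_0$.
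\end{conjecture}

We prove this conjecture for every fixed number of colors, and we also determine the dependence on the failure probability. The lower bound holds even if the cycle is consistently oriented and the identifiers are promised to be $1,\ldots,n$ in some order. Hence it holds for every larger range of identifiers as well.

\begin{thm}\label{thm-main}
For every $q\geq 3$ there is $\kappa>0$ with the following property. If $1\leq T\leq \kappa n$ and $e^{-\kappa n/T}\leq\varepsilon\leq 1/3$, then every $(g,\varepsilon)$-equitable $T$-round algorithm for $q$-coloring $C_n$ satisfies
\[
g\geq \kappa\sqrt{\frac nT\ln\frac1\varepsilon}.
\]
\end{thm}

\noindent For $q=3$ and $\varepsilon=1/3$, the proof gives explicit constants.

\begin{cor}\label{cor-conj}
Conjecture \ref{conj} holds with $C_0=8100$.
\end{cor}

Theorem \ref{thm-main} is sharp up to a constant factor. The algorithm showing this needs no orientation, and works for identifiers from any fixed polynomial range.

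\begin{thm}\label{thm-upper}
There is a constant $K$ such that, if $q\geq 3$, $K\log^*n\leq T\leq n$ and $e^{-n/T}\leq\varepsilon<1$, then there is a $(g,\varepsilon)$-equitable $T$-round algorithm for $q$-coloring $C_n$ with
\[
g=600\sqrt{\frac nT\ln\frac{12q}{\varepsilon}}.
\]
\end{thm}

The idea behind Theorem \ref{thm-main} is as follows. Suppose that the color counts on a short arc are stable when we resample its strings or reorder its identifiers. We show that each identifier then contributes a fixed \emph{integer} vector to the counts. Writing many identifiers that favor the same color next to each other contradicts properness. Thus each group of $O(T)$ identifiers yields an error or a fluctuation, and the fluctuations of different groups are independent. Cutting and reassembling paths is a familiar method in the LOCAL model; see Chang and Pettie \cite{CP}. The additive structure that we obtain is akin to Janson's description of degenerate sums of $m$-dependent variables \cite{Janson}. We use no result from these two papers.

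For Theorem \ref{thm-upper}, we cut the cycle at anchors and balance each piece, following Nir and Peleg \cite{NP2}. We choose the anchors by a variant of the winnowing rule of Schleimer, Wilkerson, and Aiken \cite{SWA}, which avoids any logarithmic loss.

\section{Preliminaries}

In this section and the next, we fix $q\geq3$, $T\geq1$, and a $T$-round algorithm for $q$-coloring the oriented cycle $C_n$ with identifiers $1,\ldots,n$. Put
\[
m=(2q+8)T+q+1.
\]
We write $\omega_x$ for the string held by the vertex with identifier $x$, and $\omega=(\omega_x)_x$.

A \textit{word} is a sequence of distinct identifiers, called its \textit{letters}. Juxtaposition of words denotes concatenation, and a \textit{block} is a word of length $2T$. If a word $W$ has length $\ell\geq2T$, then its \textit{inner positions} are $T+1,\ldots,\ell-T$. When $W$ is written clockwise on consecutive vertices of the cycle, the colors at its inner positions depend only on $W$ and the strings of its letters. Let $N(W,\omega)\in\mathbb Z^q$ be the vector whose $c$-th coordinate is the number of inner positions with color $c$. Its coordinates sum to $\ell-2T$. We write $N(W)$ when $\omega$ is understood.

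\begin{lem}\label{lem-glue}
If $XBY$ is a word and $B$ is a block, then $N(XBY)=N(XB)+N(BY)$.
\end{lem}

\begin{proof}
The inner positions of $XB$ are the inner positions of $XBY$ up to the $T$-th letter of $B$, and those of $BY$ are the remaining ones. Each position has the same view in the shorter word as in $XBY$.
\end{proof}

In the next two lemmas, $S=a_0+\sum_{i=1}^k a_i\xi_i$, where $a_0$ is an integer, $a_1,\ldots,a_k$ are nonzero integers, and $\xi_1,\ldots,\xi_k$ are independent and uniform on $\{0,1\}$.

\begin{lem}[Erd\H{o}s \cite{Erdos}]\label{lem-LO}
For every $x$, we have $\Prob(S=x)\leq 2^{-k}\binom{k}{\lfloor k/2\rfloor}\leq 1/\sqrt{k+1}$.
\end{lem}

\begin{lem}\label{lem-tail}
For every real $x$ and every integer $r$ with $1\leq r\leq k$,
\[
\Prob\left(|S-x|\geq\sqrt{rk/32}\right)\geq 11^{-r}.
\]
\end{lem}

\begin{proof}
The variable $S-\E S=\sum_i a_i(\xi_i-\frac12)$ is symmetric, so we may assume $x\leq\E S$. Split its terms into $r$ groups, each with at least $h=\lfloor k/r\rfloor\geq k/(2r)$ terms. The sum $Y$ of a group is symmetric and satisfies $\E Y^2\geq h/4$ and $\E Y^4\leq3(\E Y^2)^2$. By the Paley--Zygmund inequality, $\Prob(Y^2\geq\E Y^2/4)\geq 3/16$. Hence $\Prob(Y\geq\sqrt h/4)\geq 3/32>1/11$. With probability at least $11^{-r}$ this happens in every group, and then $S-x\geq r\sqrt h/4\geq\sqrt{rk/32}$.
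\end{proof}

\begin{lem}\label{lem-inverse}
If $Z$ counts how many of $M$ independent events occur, and each event has probability at least $p>0$, then $\E\frac1{Z+1}\leq\frac1{(M+1)p}$.
\end{lem}

\begin{proof}
By monotonicity, we may assume that every event has probability $p$. The expectation then equals $\big(1-(1-p)^{M+1}\big)/\big((M+1)p\big)$.
\end{proof}

We deduce Theorem \ref{thm-main} and Corollary \ref{cor-conj} from the following more precise statement. Given $g\geq0$, we say that the algorithm \textit{succeeds} if its output is proper and has discrepancy at most $g$, and that it \textit{fails} otherwise.

\begin{thm}\label{thm-final}
Let $g\geq0$.
\begin{enumerate}
\item[(i)] For some assignment of the identifiers, the algorithm succeeds with probability at most $4(2g+1)\sqrt{qm/n}$.
\item[(ii)] Suppose that $n\geq256m$, that $r$ is an integer with $1\leq r\leq n/(64qm)$, and that $g<\sqrt{rn/(2048qm)}$. For some assignment of the identifiers, the algorithm fails with probability at least $\frac12\cdot11^{-r}$.
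\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
For $q=3$ we have $m\leq18T$, so (i) gives $2/3\leq30(2g+1)\sqrt{T/n}$. That is, $2g+1\geq\sqrt{n/T}/45$. If $T\leq n/8100$, then $1\leq\sqrt{n/T}/90$, and thus $g\geq\sqrt{n/T}/180$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Note that $m\leq6qT$. We take $\kappa$ sufficiently small in terms of $q$.

Suppose first that $\varepsilon\geq1/22$. By (i), $2g+1\geq\frac16\sqrt{n/(qm)}$. The right-hand side is at least $2$, so $g\geq\frac1{24}\sqrt{n/(qm)}$. This suffices, since $\ln(1/\varepsilon)<4$.

Otherwise, let $r\geq1$ be the largest integer with $2\cdot11^r<1/\varepsilon$. Then $r\leq\ln(1/\varepsilon)\leq6r$. We have $n\geq256m$ and $r\leq\kappa n/T\leq n/(64qm)$. Since $\frac12\cdot11^{-r}>\varepsilon$, part (ii) forces $g\geq\sqrt{rn/(2048qm)}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm-final}}

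We may assume $n\geq m$, as otherwise there is nothing to prove.

A word is \textit{faulty} if, with probability at least $1/8$, two consecutive inner positions receive the same color. The \textit{frame} of a word of length at least $4T$ consists of its first $2T$ letters and its last $2T$ letters. Two such words are \textit{twins} if they have the same set of letters and agree in their first $2T$ and their last $2T$ positions. In particular, every such word is its own twin.

Given twins $W$ and $W'$, obtain $\omega'$ from $\omega$ by independently resampling the strings of their letters outside the frame. We call the pair $(W,W')$ \textit{unstable} if
\[
\Prob\big(N(W,\omega)\neq N(W',\omega')\big)\geq\frac18.
\]

\begin{claim}\label{claim-local}
Every set of $m$ identifiers contains the letters of a faulty word or of an unstable pair of twins.
\end{claim}

\begin{proof}
Suppose that some set contains neither. All words in this proof are taken from that set. For twins $W$ and $W'$, neither $(W,W')$ nor $(W',W')$ is unstable. Comparing both $N(W,\omega)$ and $N(W',\omega)$ with $N(W',\omega')$, we obtain
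\begin{equation}\label{eq-same}
\Prob\big(N(W,\omega)\neq N(W',\omega)\big)<\frac14.
\end{equation}

Divide the $m$ identifiers into four blocks $A,B,C,D$ and a set $P$ of size $q(2T+1)+1$. For a possibly empty word $U$ with letters in $P$, and for $x\in P$, define the random vectors
\[
F(U)=N(BUC)-N(BC),\qquad G(x)=N(CxD)-N(CD).
\]

We first show that each of these vectors has a most likely value. By Lemma \ref{lem-glue},
\[
F(U)=N(ABUCD)-N(ABCD).
\]
Resample the strings of all letters of $BUC$. Each of the words $ABUCD$ and $ABCD$ is its own twin, with frame formed by $A$ and $D$. Hence each term on the right changes with probability less than $1/8$. On the other hand, $F(U)$ depends only on the strings that were resampled. Two independent copies of $F(U)$ therefore agree with probability greater than $3/4$. It follows that there is a vector $f(U)\in\mathbb Z^q$ with
\begin{equation}\label{eq-f}
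\Prob\big(F(U)=f(U)\big)>\frac34.
\end{equation}
The same argument applies to $G(x)=N(BCxDA)-N(BCDA)$, and gives a vector $t(x)\in\mathbb Z^q$ with
\begin{equation}\label{eq-t}
\Prob\big(G(x)=t(x)\big)>\frac34.
\end{equation}
Clearly, $f$ vanishes on the empty word, and the coordinates of $t(x)$ sum to $1$.

Next, let $x\in P$ be an identifier that does not occur in $U$. The words $BUxCD$ and $BUCxD$ are twins, and Lemma \ref{lem-glue} gives
\[
N(BUxCD)-N(BUCxD)=F(Ux)-F(U)-G(x).
\]
By \eqref{eq-same}, \eqref{eq-f} and \eqref{eq-t}, with positive probability the left-hand side is zero while $F(Ux)=f(Ux)$, $F(U)=f(U)$ and $G(x)=t(x)$. Thus $f(Ux)=f(U)+t(x)$. This identity involves no randomness, so we may iterate it to get
\begin{equation}\label{eq-add}
f(U)=\sum_{x\text{ a letter of }U}t(x).
\end{equation}

Each $t(x)$ is an integer vector with coordinate sum $1$, so it has a coordinate that is at least $1$. Since $|P|>q(2T+1)$, there are a color $c$ and $2T+2$ identifiers $x\in P$ with $t_c(x)\geq1$. Let $U$ be a word formed by these identifiers. By \eqref{eq-add}, we have $f_c(U)\geq2T+2$.

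The word $BUC$ is not faulty. Hence, by \eqref{eq-f}, with positive probability $F(U)=f(U)$ and the $4T+2$ inner positions of $BUC$ are properly colored. At most $2T+1$ of these positions then have color $c$. As $N(BC)$ has nonnegative coordinates, this gives $f_c(U)\leq2T+1$, a contradiction.
\end{proof}

Choose $\lfloor n/m\rfloor$ disjoint sets of $m$ identifiers, and apply Claim \ref{claim-local} to each of them. One of the two outcomes occurs for $M\geq\frac12\lfloor n/m\rfloor$ of the sets. Note that
\begin{equation}\label{eq-M}
M+1>\frac{n}{2m}\qquad\text{and}\qquad M\geq\frac{n}{4m}.
\end{equation}

Suppose first that we have $M$ faulty words with disjoint sets of letters. Write them on disjoint arcs of the cycle, and place the other identifiers arbitrarily. The inner colors of different words are independent, so the output is proper with probability at most $(7/8)^M$. By \eqref{eq-M},
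\[
\left(\frac78\right)^M\leq\min\left\{1,\frac7{M+1}\right\}\leq\sqrt{\frac{14m}{n}},
\]
which proves (i). Under the hypotheses of (ii), we have $M\geq64$ and $(7/8)^M<1/2$, so (ii) holds as well.

From now on, we have $M$ unstable pairs $(W_j,W_j')$ with disjoint sets of letters. Reserve disjoint arcs for them, the $j$-th having as many vertices as $W_j$ has letters. Place the other identifiers in a fixed way on the remaining vertices.

Draw $\omega$, and obtain $\omega'$ by independently resampling, for every $j$, the strings of the letters of $W_j$ outside its frame. Also draw independent uniform bits $\xi_1,\ldots,\xi_M$. On the $j$-th arc, use $W_j$ with the strings $\omega$ if $\xi_j=0$, and use $W'_j$ with the strings $\omega'$ if $\xi_j=1$. Use $\omega$ on all remaining vertices.

For each fixed value of the bits, this is an ordinary run of the algorithm under a fixed assignment of identifiers. By averaging over the bits, it suffices to prove the bounds in (i) and (ii) for this experiment.

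Let $Z$ be the number of indices $j$ with $N(W_j,\omega)\neq N(W_j',\omega')$. These $M$ events depend on disjoint sets of strings. They are therefore independent, and each has probability at least $1/8$.

\begin{claim}\label{claim-sum}
Given $\omega$ and $\omega'$, there is a color whose class has size $a_0+\sum_{j=1}^M a_j\xi_j$, where the $a_j$ are integers and at least $Z/q$ of $a_1,\ldots,a_M$ are nonzero.
\end{claim}

\begin{proof}
The bit $\xi_j$ affects identifiers and strings only at positions of the $j$-th arc outside its frame. Every vertex within distance $T$ of such a position is at an inner position of that arc. Consequently, the vector of class sizes is
\[
N_0+\sum_{j=1}^M\xi_j\big(N(W_j',\omega')-N(W_j,\omega)\big),
\]
where $N_0\in\mathbb Z^q$ does not depend on the bits. Exactly $Z$ of the differences are nonzero, so at least $Z/q$ of them are nonzero in a common coordinate.
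\end{proof}

If the algorithm succeeds, then the size of the class given by Claim \ref{claim-sum} is one of at most $2g+1$ integers. By Lemma \ref{lem-LO}, the probability of success given $\omega$ and $\omega'$ is at most $(2g+1)\sqrt{q/(Z+1)}$. Jensen's inequality, Lemma \ref{lem-inverse} and \eqref{eq-M} now bound the unconditional probability by
\[
(2g+1)\sqrt{q\,\E\frac1{Z+1}}\leq(2g+1)\sqrt{\frac{8q}{M+1}}\leq4(2g+1)\sqrt{\frac{qm}{n}}.
\]
This proves (i).

Under the hypotheses of (ii), we have $\E Z\geq M/8\geq8$ and $\operatorname{Var}Z\leq\E Z$. By Chebyshev's inequality, with probability at least $1/2$ we have
\[
Z\geq\frac{\E Z}2\geq\frac M{16}\geq\frac{n}{64m}.
\]
In this event, the sum in Claim \ref{claim-sum} has $k\geq n/(64qm)\geq r$ nonzero coefficients. By Lemma \ref{lem-tail}, with conditional probability at least $11^{-r}$ it differs from $n/q$ by at least $\sqrt{rk/32}\geq\sqrt{rn/(2048qm)}>g$. This proves (ii). \qed

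\section{Proof of Theorem \ref{thm-upper}}

A maximal independent set $I$ of $C_n$ can be computed deterministically in $R=O(\log^*n)$ rounds \cite{CV,Linial}. Consecutive members of $I$ are at distance $2$ or $3$, so $n/3\leq|I|\leq n/2$. Choose $K$ so that $T\geq\max\{36,2R\}$, and put $b=\lfloor T/36\rfloor$. Then $b\geq T/72$ and $|I|\geq12b$. The algorithm has three steps, which use independent parts of the strings.

\begin{enumerate}
\item Each member of $I$ draws a uniform priority from $[0,1]$. It becomes an \textit{anchor} if, in at least one direction around the cycle, its priority is smaller than those of the next $2b$ members of $I$.
\item Each anchor takes a uniformly random color.
\item Each \textit{segment}, that is, each path of non-anchors between consecutive anchors, takes a uniformly random admissible coloring. This choice is made by its vertex of smallest identifier.
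\end{enumerate}

Here a coloring of a segment with $\ell$ vertices is \textit{admissible} if it is proper together with the two adjacent anchors, and uses each color between $\ell/q-2$ and $\ell/q+2$ times. Such a coloring exists. Starting from one anchor, color $\ell-1$ vertices by running through the colors cyclically, and give the last vertex a color different from those of its two neighbors.

Among any $4b$ consecutive members of $I$, the one of least priority is an anchor. Hence there are at least three anchors, and consecutive anchors are at distance at most $12b$. A vertex learns whether it is an anchor in $R+6b$ rounds, so the algorithm takes at most $R+18b\leq T$ rounds. Its output is proper with probability $1$.

Let $a$ be the number of anchors, and put $J=\lceil|I|/b\rceil$. Note that $12n/T\leq J\leq72n/T$.

\begin{claim}\label{claim-anchors}
$\Prob(a>30J)\leq10e^{-J}$.
\end{claim}

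\begin{proof}
Fix a direction. Divide $I$ into $J$ runs of consecutive members, all but at most one having size exactly $b$, and none larger. For a run $Q$, let $Q^+$ consist of $Q$ and the next $b$ members of $I$. Let $X_Q$ count the members of $Q$ whose priority is smaller than those of all later members of $Q^+$. Every member of $Q$ that becomes an anchor because of this direction is counted by $X_Q$.

Read $Q^+$ backwards. The relative rank of each priority among those read so far is uniform, and these ranks are independent. Thus $X_Q$ is a sum of independent indicators with means $1/(b+1),\ldots,1/(b+|Q|)$. These means sum to at most $1$, so $\E e^{X_Q}\leq e^{e-1}<e^2$.

Each set $Q^+$ meets at most four others. We can therefore split the runs into five families, in each of which the sets $Q^+$ are disjoint. By Markov's inequality, the sum of the $X_Q$ over one family exceeds $3J$ with probability at most $e^{2J}e^{-3J}=e^{-J}$. A union bound over the five families and the two directions proves the claim.
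\end{proof}

Now condition on the set of anchors, and fix a color $c$. Let the $i$-th segment have $\ell_i$ vertices. Let $Y_i$ be the number of vertices of color $c$ in this segment and the anchor preceding it clockwise, minus $(\ell_i+1)/q$. Then $|V_c|-n/q=\sum_iY_i$ and $|Y_i|\leq3$. Steps 2 and 3 are invariant under permutations of the colors, so $\E Y_i=0$.

Split the segments into three families so that no two segments of one family share an anchor. Within each family the $Y_i$ are independent. Applying Hoeffding's inequality \cite{Hoeffding} to each family, with deviation $g/3$, gives
\[
\Prob\left(\big||V_c|-n/q\big|>g\right)\leq6\exp\left(-\frac{g^2}{162a}\right).
\]
If $a\leq30J$, then $162a\leq600^2n/T$. By Claim \ref{claim-anchors} and a union bound over the colors, the discrepancy exceeds $g$ with probability at most
\[
10e^{-12n/T}+6q\exp\left(-\ln\frac{12q}{\varepsilon}\right)\leq\frac\varepsilon2+\frac\varepsilon2=\varepsilon,
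\]
where we used $n\geq T$ and $\varepsilon\geq e^{-n/T}$. \qed

\section{Concluding Remarks}

Our results can also be read as bounds on the number of rounds.

\begin{cor}\label{cor-rounds}
Fix $q\geq3$. For $g\geq1$, the least number of rounds of a $(g,1/3)$-equitable algorithm for $q$-coloring $C_n$ is $\Theta(n/g^2+\log^*n)$.
\end{cor}

\begin{proof}
Theorem \ref{thm-final}(i) gives the lower bound $\Omega(n/g^2)$. A proper $q$-coloring of a cycle can be turned into a proper $3$-coloring in $q-3$ rounds, so Naor's bound \cite{Naor} gives $\Omega(\log^*n)$. For the upper bound, apply Theorem \ref{thm-upper} with $T$ a large constant multiple of $n/g^2+\log^*n$. If this $T$ exceeds $n$, then every vertex can learn the whole cycle and output its color in a canonical equitable coloring.
\end{proof}

So far the strings have been private. Suppose now that all vertices can also read one \textit{shared} random string. The answer then depends on the range of the identifiers. The following table gives the number of rounds needed to find an equitable $3$-coloring of $C_n$ with probability $2/3$.

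\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
randomness & identifiers & rounds & Ref.\\ \hline
private & $1,\ldots,n$ & $\Theta(n)$ & Theorem \ref{thm-final}\\ \hline
shared & from $\{1,\ldots,n^3\}$ & $\Theta(n)$ & Proposition \ref{prop-large}\\ \hline
shared & $1,\ldots,n$ & $O(\log^2n)$ & Proposition \ref{prop-small}\\ \hline
\end{tabular}
\end{center}

\begin{prop}\label{prop-large}
Consider a $T$-round algorithm with shared randomness and identifiers from $\{1,\ldots,n^3\}$. For some assignment of identifiers, it succeeds with probability at most $4(2g+1)\sqrt{qm/n}+1/n$.
\end{prop}

\begin{proof}
Extend the algorithm arbitrarily to views with repeated identifiers. Fix the shared string, and let every vertex draw its own identifier uniformly from $\{1,\ldots,n^3\}$. This is an algorithm with private strings that ignores the actual identifiers. By Theorem \ref{thm-final}(i), it succeeds with probability at most $4(2g+1)\sqrt{qm/n}$. The drawn identifiers are distinct with probability at least $1-1/n$. Averaging over the shared string and conditioning on distinctness gives the result.
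\end{proof}

\begin{prop}\label{prop-small}
With shared randomness and identifiers $1,\ldots,n$, an equitable $3$-coloring of $C_n$ can be found in $O(\log^2n)$ rounds with probability at least $1-1/n$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. The shared string specifies a uniformly random map $\tau:\{1,\ldots,n\}\to\{1,2,3\}$ whose fibers differ in size by at most one.

Start with all vertices as anchors. Repeat the following $j$ times: replace the anchors by a maximal independent set of the cycle that they form. Consecutive anchors are then at distance between $2^j$ and $3^j$. Taking $2^j$ to be a large constant multiple of $\log n$, this requires $O(3^j\log^*n)=O(\log^2n)$ rounds.

Each anchor takes the color that $\tau$ assigns to its identifier. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the following holds with probability at least $1-1/n$. In every segment, say with $\ell$ vertices, $\tau$ assigns each color to at most $2\ell/5$ of the identifiers.

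Consider the complete multipartite graph whose parts are the fibers of $\tau$ on such a segment. Its minimum degree is at least $3\ell/5$, so it has a Hamilton cycle by Dirac's theorem. This gives a cyclic sequence of colors with the same multiplicities and with no two consecutive colors equal. Of the $\ell$ ways to cut it open and write it along the segment, at most $2\ell/5$ conflict with each of the two anchors. Hence one of them is proper, and the segment adopts it. The resulting classes have the same sizes as the fibers of $\tau$.
\end{proof}

We have not tried to optimize the dependence on $q$ in Theorem \ref{thm-main}. It would be interesting to determine it, and to find the analogous trade-off for grids. The proof of Claim \ref{claim-local} inserts a single vertex into a path, and this operation has no direct counterpart in higher dimensions.

\begin{thebibliography}{99}

\bibitem{CP} Y.-J. Chang and S. Pettie, A time hierarchy theorem for the LOCAL model, \textit{SIAM J. Comput.} 48 (2019), 33--69.

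\bibitem{CV} R. Cole and U. Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, \textit{Inform. and Control} 70 (1986), 32--53.

\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \textit{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \textit{Combinatorial Theory and Its Applications, II}, North-Holland, 1970, 601--623.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Janson} S. Janson, On degenerate sums of $m$-dependent variables, \textit{J. Appl. Probab.} 52 (2015), 1146--1155.

\bibitem{KKMS} H. A. Kierstead, A. V. Kostochka, M. Mydlarz, and E. Szemer\'edi, A fast algorithm for equitable coloring, \textit{Combinatorica} 30 (2010), 217--224.

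\bibitem{Linial} N. Linial, Locality in distributed graph algorithms, \textit{SIAM J. Comput.} 21 (1992), 193--201.

\bibitem{Meyer} W. Meyer, Equitable coloring, \textit{Amer. Math. Monthly} 80 (1973), 920--922.

\bibitem{Naor} M. Naor, A lower bound on probabilistic algorithms for distributive ring coloring, \textit{SIAM J. Discrete Math.} 4 (1991), 409--412.

\bibitem{NP1} A. Nir and D. Peleg, Distributed algorithms for near-equitable coloring, arXiv:2608.02910 (2026).

\bibitem{NP2} A. Nir and D. Peleg, Distributed near-equitable coloring in the LOCAL model, arXiv:2609.26190 (2026).

\bibitem{SWA} S. Schleimer, D. S. Wilkerson, and A. Aiken, Winnowing: local algorithms for document fingerprinting, in \textit{Proc. ACM SIGMOD 2003}, 76--85.

\end{thebibliography}
\end{document}
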